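\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Classification of Superposed Kink and Pulse Solutions of the
$\phi^4$, MKdV, NLS and Related Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}
\noindent{\bf Abstract:}

We determine which static or travelling waves of the $\phi^4$, modified
Korteweg-de Vries (MKdV), mixed KdV-MKdV and nonlinear Schr\"odinger (NLS)
equations are finite sums of kinks and pulses. The number of terms and their
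amplitudes, widths, shifts and moduli are arbitrary. For the first three
equations, an elliptic wave is such a sum if and only if its two poles differ
by a point of order $2^k$ modulo the periods, and the least number of terms is
then exactly $2k-1$. The known two-term periodic solutions all have $k=1$. We
give explicit real solutions for every $k$, count them, and show that they are
dense among the periodic solutions of every double well model with unequal
minima. For the NLS equation we obtain the corresponding criterion, together
with a solution made of two $\cn$ pulses. Higher order models are also treated.

\section{Introduction}

Although nonlinear wave equations have no superposition principle, special sums
of kinks or pulses sometimes solve them exactly. Khare and Sukhatme \cite{ksu}
found such sums of equally spaced Jacobi functions. These were soon recognized
as Landen transforms of a single Jacobi function \cite{rks}. More recently,
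following a kink-antikink solution of Tankeyev et al.\ \cite{tan}, Khare and
Saxena \cite{ks} found two-term solutions of the types $\sn\pm\sn$, $\dn\pm\dn$
and $\tanh-\tanh$ for the $\phi^4$, MKdV, NLS and several related equations.
They asked why they found no $\cn\pm\cn$, $\sech\pm\sech$ or $\tanh+\tanh$
solutions. Such combinations were later obtained for coupled equations
\cite{ks2,kbs}, and the two-term construction was extended to nonlocal
equations \cite{ks3}.

These papers start from an ansatz, and so they leave the general questions open.
Which solutions are superpositions at all? How many terms do they need? Is a
periodic superposed solution always a single Jacobi function in disguise? We
answer these questions for static and travelling waves, which is the setting of
\cite{ks}. The \emph{length} of a solution will mean the least number of kinks
and pulses of which it is a sum, apart from an additive constant.

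For the $\phi^4$, MKdV and mixed KdV-MKdV equations we find the exact length of
every elliptic solution. It is either odd or infinite, and every odd value
occurs. The periodic solutions of \cite{ks} have length one, and in the
asymmetric $\phi^4$ model they require the two minima to be degenerate. The
solutions of length $3,5,7,\dots$ are not Landen transforms of any single Jacobi
function, and infinitely many of them exist whenever the minima are not
degenerate. For the NLS equation the criterion is different, and there a sum of
two $\cn$ pulses is a solution.

The general periodic waves of these equations are well known. See
\cite{cp,ap} for the MKdV equation and \cite{ccr} for the NLS equation. Their
description as \emph{infinite} trains of solitons is also an old idea
\cite{boyd}. Our contribution is to decide which waves are \emph{finite} sums,
and of how many terms.

The paper is organized as follows. In Sec.~2 we prove a criterion for finite
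length which does not refer to any equation. In Sec.~3 we apply it to the
$\phi^4$ equation, and construct, count and list all its real superposed
solutions. Sec.~4 transfers these results to the MKdV, mixed KdV-MKdV and
quadratic-cubic NLS equations. Sec.~5 treats the NLS equation and Sec.~6 the
higher order models. Sec.~7 contains a summary and some open problems.

\section{Superposed Functions and Their Residues}

By a \emph{term} we mean a function
\be\label{term}
A\,F(\beta x+\gamma,m)\,,\qquad F\in\{\sn,\cn,\dn\}\,,
\ee
where $A,\beta,\gamma,m$ are complex and $A\beta m\ne0$. The value $m=1$ gives
$\tanh$ and $\sech$. A term is \emph{real} if $A,\beta,\gamma$ are real and
$0<m\le1$. A (real) \emph{superposition} is a (real) constant plus finitely many
(real) terms, each with its own parameters. The length $\ell(f)$ is the least
number of terms in a superposition equal to $f$, and $\ell(f)=\infty$ if there
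is none. Lower bounds on $\ell$ therefore hold even when complex parameters are
allowed. An identity between meromorphic functions on the real axis holds on all
of $\C$, so we may compare poles.

Let us recall the poles of a term \cite{as}. We write $R_f(z)$ for the residue
of $f$ at $z$, which is zero at regular points. For $m\ne1$ the poles of
(\ref{term}) are simple and form a coset $z_0+M$ of the lattice
$M=(2K\Z+2iK'\Z)/\beta$. The residues are
\be\label{res}
R(z_0+\mu)=r\,\epsilon(\mu)\,,\qquad \mu\in M\,,
\ee
where $r\ne0$ and $\epsilon:M\to\{\pm1\}$ is a \emph{nontrivial} homomorphism.
Its values on $(2K/\beta,\,2iK'/\beta)$ are $(-1,1)$ for $\sn$, $(-1,-1)$ for
$\cn$ and $(1,-1)$ for $\dn$. The residues of $\sqrt m\sn$, $\sqrt m\cn$ and
$\dn$ at $iK'$ are $1$, $-i$ and $-i$. For $m=1$ the same description holds with
the generator $2K/\beta$ omitted, so that the poles lie on one line and
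$\epsilon$ may be trivial.

\begin{lemma}\label{liou}
A superposition without poles is constant.
\end{lemma}

\begin{proof}
Put a disc of radius $\varepsilon$ around every pole of each of the $N$ terms.
Take $2N\varepsilon$ smaller than the least distance between two poles of the
same term. Then a connected cluster contains at most $N$ discs. Every term is
bounded outside the discs, and the maximum principle extends the bound on the
sum to the clusters. Liouville's theorem now applies.
\end{proof}

To compare terms with unrelated lattices we use a Fourier transform of the
residues. A \emph{character} will mean any homomorphism $\eta$ from the additive
group $\C$ to the unit circle, not necessarily continuous. Since the circle is a
divisible group, a character of any subgroup extends to $\C$. Define
\be
\hat f(\eta)=\lim_{\varrho\to\infty}\frac1{\pi\varrho^2}
\sum_{|z|\le\varrho}R_f(z)\,\eta(z)\,.
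\ee
A nontrivial character of a lattice has mean zero, because translation by a
lattice vector changes its sum over the disc only by $O(\varrho)$. Let $|M|$
denote the area of a cell of $M$. For a single term with $m\ne1$ we then have
\be\label{hat}
\hat f(\eta)=
\begin{cases} r\,\eta(z_0)/|M| & \text{if } \eta|_M=\epsilon\,,\\
0 & \text{otherwise}\,,\end{cases}
\ee
while $\hat f=0$ for $m=1$. By linearity the limit exists for every
superposition.

\begin{lemma}\label{level}
Let $f={\rm const}+f_1+\dots+f_N$ be a superposition and let $\eta$ be a
character. There are pairwise disjoint sets
$I_0,I_1,I_2,\ldots\subset\{1,\dots,N\}$ with the following properties. If
$\hat f(\eta^{2^s})\ne0$, then $I_s$ is not empty. If in addition $I_s$ has only
one element, then the numbers $\hat f(\eta^{2^sq})$, $q=1,3,5,\dots$, form a
geometric progression.
\end{lemma}

\begin{proof}
Put $j$ in $I_s$ if $m_j\ne1$ and $\eta^{2^sq}=\epsilon_j$ on $M_j$ for some odd
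$q$. Suppose that also $\eta^{2^tq'}=\epsilon_j$ on $M_j$, with $t>s$ and $q'$
odd. Then on $M_j$ the character $\eta^{2^tqq'}$ equals both $\epsilon_j$ and
$1$, which is impossible. So the sets are disjoint.

By (\ref{hat}), only terms with $j\in I_s$ contribute to $\hat f(\eta^{2^sq})$
for odd $q$. If $I_s=\{j\}$ and $\hat f(\eta^{2^s})\ne0$, then
$\eta^{2^s}=\epsilon_j$ on $M_j$. The same then holds for all odd powers of
$\eta^{2^s}$, and (\ref{hat}) gives a geometric progression.
\end{proof}

\begin{theorem}\label{main}
Let $f$ be elliptic with respect to a lattice $\Lambda$, with only simple poles.

{\rm(a)} Suppose that $f$ has exactly two poles $z_1,z_2$ modulo $\Lambda$, and
let $\delta=z_1-z_2$. If $\delta$ has order $2^k$ in $\C/\Lambda$, then
$\ell(f)=2k-1$. If its order is infinite or is not a power of two, then
$\ell(f)=\infty$.

{\rm(b)} In general, group the poles in $\C/\Lambda$ into classes modulo
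$\Lambda_2=\bigcup_{j\ge0}2^{-j}\Lambda$. Then $\ell(f)<\infty$ if and only if
the residues in each class add up to zero.
\end{theorem}

\begin{proof}
(a) We prove $\ell(f)\le2k-1$ by induction. If $k=1$, then $\delta$ is a half
period. Choose $\beta$ and $m$ so that $4K/\beta$ and $2iK'/\beta$ generate
$\Lambda$ and $\delta\equiv2K/\beta$. A suitable term $A\sn(\beta x+\gamma,m)$
has the same poles and residues as $f$, so it differs from $f$ by a constant.

If $k\ge2$, put $h=2^{k-1}\delta$ and $f_\pm(x)=[f(x)\pm f(x+h)]/2$. The
function $f_-$ has two pairs of poles, and within each pair the difference is
$h$ and the residues are opposite. Hence $\ell(f_-)\le2$ by the case $k=1$. The
function $f_+$ is elliptic for $\Lambda+h\Z$, and has two poles whose difference
has order $2^{k-1}$. Hence $\ell(f)\le2+(2k-3)$.

For the lower bound, take a character $\eta$ which is trivial on $\Lambda$ and
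for which $\eta(\delta)$ has the same order as $\delta$. Then
\be
\hat f(\eta^n)=\frac{R_f(z_1)}{|\Lambda|}
\big[\eta(z_1)^n-\eta(z_2)^n\big]\,.
\ee
Apply Lemma \ref{level} to any representation of $f$ with $N$ terms. If the
order of $\delta$ is not a power of two, then every $I_s$ is nonempty, which is
impossible. If the order is $2^k$, then $I_0,\dots,I_{k-1}$ are nonempty. For
$s\le k-2$ the numbers $A=\eta(z_1)^{2^s}$ and $B=\eta(z_2)^{2^s}$ satisfy
$A^2\ne B^2$, so that
\be
(A-B)(A^5-B^5)-(A^3-B^3)^2=-AB(A^2-B^2)^2\ne0\,.
\ee
The progression is thus not geometric, and $I_s$ has at least two elements.
Hence $N\ge2(k-1)+1$.

(b) Suppose that all the class sums vanish, and let $\zeta$ be the Weierstrass
zeta function of $\Lambda$. Then $f$ is a constant plus a combination of
functions $\zeta(x-z)-\zeta(x-z')$ with $z-z'\in\Lambda_2$, and (a) applies.

Conversely, let $z_1,\dots,z_p$ represent the classes, and suppose that their
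residue sums $R_1,\dots,R_p$ are not all zero. The group $\C/\Lambda_2$ has no
element of order two. Its subgroup generated by the $z_j$ therefore has a finite
quotient $G$ of odd order in which the $z_j$ remain distinct. Some character
$\eta$ of $G$ has $\sum_jR_j\eta(z_j)\ne0$. Lift it and extend it to a character
of $\C$ which is trivial on $\Lambda_2$. Then
$\hat f(\eta^{2^s})=\hat f(\eta)\ne0$ whenever $2^s\equiv1$ modulo $|G|$. This
holds for infinitely many $s$, so $\ell(f)=\infty$ by Lemma \ref{level}.
\end{proof}

{\bf Remark}

The splitting $f=f_++f_-$ is a Landen step. Its iteration is the idea behind the
classical arithmetic-geometric mean series for the Jacobi zeta function
\cite[Sec.~17.6]{as}. The theorem shows that no other identity, between any
moduli or widths, gives a shorter sum.

\section{Superposed Solutions of Symmetric and Asymmetric $\phi^4$ Field Theory}

We now consider the field equation
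\be\label{phi4}
\phi_{xx}=a\phi-b\phi^2+d\phi^3+C\,,\qquad d\ne0\,,
\ee
with real coefficients. The constant $C$ is included for use in Sec.~4. The
substitution
\be\label{sub}
\phi=\frac b{3d}+\sqrt{\frac2d}\;U\,,\qquad X=\frac{b^2-3ad}{18d}\,,\qquad
2\sqrt{\frac2d}\;Y=C+\frac{b(9ad-2b^2)}{27d^2}
\ee
brings the equation and its first integral to the form
\be\label{U}
U''=2U^3-6XU+2Y\,,\qquad U'^2=Q(U)\equiv U^4-6XU^2+4YU+E\,.
\ee

Let us first recall some standard facts. At a pole $z$ of a meromorphic
solution, $U=\pm(x-z)^{-1}+O(x-z)$. The function $V=1/U$ obeys
$V'^2=1-6XV^2+4YV^3+EV^4$, so it is determined by $V(z)=0$ and $V'(z)=\pm1$.
Consequently
\be\label{per}
\text{two poles with the same residue differ by a period of } U\,.
\ee
If $Q$ has simple roots, every nonconstant solution is an elliptic function of
order two \cite{ww}. Its residues are $\pm1$, and hence
\be\label{zeta}
U=\zeta(y+\delta)-\zeta(y)-\zeta(\delta)\,,\qquad y=x-z_0\,.
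\ee
Inserting the Laurent series
$U=-1/y-\wp(\delta)y-\wp'(\delta)y^2/2+\cdots$ in (\ref{U}) gives
\be\label{XY}
\wp(\delta)=X\,,\quad \wp'(\delta)=Y\,,\quad g_2=E+3X^2\,,\quad
g_3=4X^3-g_2X-Y^2\,.
\ee
The points of order two are those with $\wp'=0$. Theorem \ref{main}(a) therefore
has the following consequence.

\begin{theorem}\label{len}
A nonconstant elliptic solution of Eq.~(\ref{phi4}) is a superposition if and
only if the point $(X,Y)$ on the curve $\wp'^2=4\wp^3-g_2\wp-g_3$ has order
$2^k$ for some $k\ge1$. Its length is then $2k-1$. The length is one if and only
if $Y=0$.
\end{theorem}

In particular, an elliptic solution made of two terms is always a constant plus
a single term, and it requires $Y=0$. For $C=0$ this means $b=0$ or $2b^2=9ad$.
These are exactly the cases in which periodic superposed solutions were found
in \cite{ks}.

We now give real solutions of every odd length for $d>0$.

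\medskip
{\bf Solution I}

Choose $\beta_0>0$ and $0<m_0<1$, and define
\be
\beta_{s+1}=(1+\sqrt{1-m_s})\,\beta_s\,,\quad
\sqrt{m_{s+1}}=\frac{1-\sqrt{1-m_s}}{1+\sqrt{1-m_s}}\,,\quad
S_s(x)=\beta_s\sqrt{m_s}\,\sn(\beta_sx,m_s)\,.
\ee
Put $L=4K(m_0)/\beta_0$, $T=2K'(m_0)/\beta_0$ and $\delta=jL/2^k$, where $j$ is
odd and $0<j<2^k$. Then the sum of $2k-1$ periodic kinks
\be\label{sol1}
U=D+\sum_{s=0}^{k-2}\frac{S_s(x+\delta)-S_s(x)}{2^{s+1}}
-\frac{S_{k-1}(x)}{2^{k-1}}\,,\qquad
D=-\sum_{s=0}^{k-2}\frac{2^{-s-1}\beta_s}{\sn(\beta_s\delta,m_s)}\,,
\ee
solves Eq.~(\ref{U}), provided $X=\wp(\delta)$ and $Y=\wp'(\delta)$ for the
lattice $\Lambda=L\Z+iT\Z$.

To see this, let $e_s$ be the indicator function of the set
$iT/2+2^{-s}L\Z+iT\Z$. By Landen's transformation \cite{as}, $S_s$ has periods
$2^{-s}L$ and $iT$, and its residue function is $2e_s-e_{s+1}$. The residue
function of $W=\sum_{s=0}^{k-1}2^{-s-1}S_s$ thus telescopes to $e_0-2^{-k}e_k$.
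Since $S_{k-1}(x+\delta)=-S_{k-1}(x)$, we have $U=D+W(x+\delta)-W(x)$. Now $e_k$
has period $\delta$, so $U$ has the same poles and residues as (\ref{zeta}) with
$z_0=iT/2$. Finally,
\be\label{ns}
S_s(iT/2+y)=\frac{\beta_s}{\sn(\beta_sy,m_s)}
=\frac1y+\frac{(1+m_s)\beta_s^2}6\,y+O(y^3)\,.
\ee
Our choice of $D$ therefore makes the constant term of $U$ at $y=0$ vanish, as
it does in (\ref{zeta}). The two functions coincide.

\medskip
{\bf Solution II}

The first case beyond a single kink is $k=2$, $j=1$. With $\beta=\beta_0$ and
$m=m_0$ it reads
\be\label{sol2}
U=\frac\beta2\Big[\sqrt m\,\sn(\beta x+K,m)-\sqrt m\,\sn(\beta x,m)
-(1-\sqrt{1-m})\sn(\beta_1x,m_1)-1\Big]\,.
\ee
It solves Eq.~(\ref{U}) provided
\be\label{XY2}
X=\frac{(5-m)\beta^2}{12}\,,\qquad Y=-\frac{(1-m)\beta^3}2\,.
\ee
These values are read off from the Laurent series, using (\ref{ns}), the
relation $(1+m_1)\beta_1^2=(4-2m)\beta^2$ and the expansion
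$1/\sn(y+K,m)=1+(1-m)y^2/2+\cdots$. By Theorem \ref{len}, this solution cannot
be written with fewer than three terms.

\subsection{Counting the Superposed Solutions of a Given Double Well}

Let $d>0$. Nonconstant bounded solutions of (\ref{phi4}) exist precisely when
there are three real constant solutions $\phi_-<\phi_0<\phi_+$. Put
$h_\pm=|\phi_\pm-\phi_0|$. Then $Y=0$ is equivalent to $h_+=h_-$, i.e.\ to
degenerate minima.

Up to translation, the periodic solutions are labelled by the values
$E_0<E<E_1$ for which $Q$ has four real roots $U_1<U_2<U_3<U_4$. The period
lattice is $L\Z+iT\Z$, where
\be
L=2\int_{U_2}^{U_3}\frac{dU}{\sqrt Q}\,,\qquad
T=2\int_{U_3}^{U_4}\frac{dU}{\sqrt{-Q}}\,.
\ee
A shift by $iT/2$ turns the periodic solution into the unbounded real solution,
which passes through both poles. Hence we may take $0<\delta<L$. The ratio
$\nu=\delta/L$ is the distance between a kink and the neighbouring antikink, in
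units of the period. By Theorem \ref{len}, the solution is a superposition
exactly when $\nu=j/2^k$, and it is then a translate of Solution~I.

If $Y=0$, then $\nu=1/2$ for every $E$. Otherwise, replacing $U$ by $-U$ if
necessary, we may assume that $Y<0$. Then $0<\nu<1/2$.

\begin{theorem}\label{count}
Let $d>0$ and $h_+\ne h_-$, and define $\nu_0\in(0,1/2)$ by
\be\label{nu0}
\cot(\pi\nu_0)=\frac{\sqrt2\,|h_+-h_-|}{3\sqrt{h_+h_-}}\,.
\ee
As $E$ goes from $E_0$ to $E_1$, the ratio $\nu$ decreases strictly from $\nu_0$
to $0$. Hence, up to translation, the number of periodic solutions of length
$2k-1$ equals the number of odd integers $j$ with $0<j<2^k\nu_0$. The values of
$E$ which give superposed solutions are dense in $(E_0,E_1)$.
\end{theorem}

\begin{proof}
We differentiate $\delta$ and $L$ along the family of curves (\ref{XY}). This is
the Picard-Fuchs method, familiar from the study of rotation numbers of
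integrable maps \cite{dui}. Let $\Delta=g_2^3-27g_3^2>0$. At fixed argument $z$
one has \cite[Sec.~18.6]{as}
\begin{align*}
\Delta\,\partial_{g_2}\wp&=\wp'\,\big(\tfrac14g_2^2z-\tfrac92g_3\zeta\big)
-9g_3\wp^2+\tfrac12g_2^2\wp+\tfrac32g_2g_3\,,\\
\Delta\,\partial_{g_3}\wp&=\wp'\,\big(3g_2\zeta-\tfrac92g_3z\big)
+6g_2\wp^2-9g_3\wp-g_2^2\,.
\end{align*}
Along our family $\partial_E=\partial_{g_2}-X\partial_{g_3}$. Put
\[
X_0=-\frac{3g_3}{2g_2}\,,\qquad \alpha=\tfrac14g_2^2+\tfrac92g_3X\,,\qquad
H=2\zeta(L/2)\,,\qquad Z(y)=\zeta(y)-\frac{Hy}L\,.
\]
Differentiating $\wp(\delta)=X$ and $\wp(z+L)=\wp(z)$ gives
\begin{align*}
\Delta\,\partial_E\delta&=-\alpha\delta+3g_2(X-X_0)\zeta(\delta)
+\tfrac32g_2Y\,,\\
\Delta\,\partial_EL&=-\alpha L+3g_2(X-X_0)H\,.
\end{align*}
Therefore
\be\label{dnu}
\Delta L\,\partial_E\nu=3g_2(X-X_0)\,G(\delta)\,,\qquad
G(y)=Z(y)+\frac{\wp'(y)}{2[\wp(y)-X_0]}\,.
\ee

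From $\Delta>0$ and $\wp''(L/2)>0$ we get $X_0^2<g_2/12<\wp(L/2)^2$. So
$\wp(y)>|X_0|$ for $0<y\le L/2$, and in particular $X>X_0$. Put
$\tau=g_2/3-4X_0^2>0$. The differential equation of $\wp$ yields
\[
G'=-X_0-\frac HL+\frac{3\tau}{4(\wp-X_0)}+\frac{\tau X_0}{2(\wp-X_0)^2}\,,
\qquad G''=-\frac{\tau\,(3\wp+X_0)\,\wp'}{4(\wp-X_0)^3}\,.
\]
Thus $G$ is strictly convex on $(0,L/2)$. It tends to zero at both ends, so it
is negative in between. By (\ref{dnu}), $\partial_E\nu<0$.

As $E\to E_1$ the period $L$ diverges. On the other hand, $\delta$ stays
bounded, because
\[
\delta=\int_X^\infty\frac{dt}{\sqrt{4t^3-g_2t-g_3}}
\le\int_X^\infty\frac{dt}{\sqrt{Y^2+4(t-X)^3}}\,.
\]
Hence $\nu\to0$.

For the other limit we measure $h_\pm$ in the variable $U$, which does not
change (\ref{nu0}). As $E\to E_0$ the solution tends uniformly to the constant
$(h_--h_+)/3$, while $L\to2\pi/\sqrt{2h_+h_-}$ and $T\to\infty$. By
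(\ref{zeta}), the mean of $U$ over a period is $-Z(\delta)$. The Fourier series
of $Z$ shows that $Z(\delta)-(\pi/L)\cot(\pi\nu)\to0$ as $T\to\infty$, uniformly
in $\nu$. Since $\cot(\pi\nu)>0$, this gives (\ref{nu0}).
\end{proof}

For example, a solution of length three exists if and only if
$0<2(h_+-h_-)^2<9h_+h_-$, and it is then unique up to translation.

\subsection{The Complete List of Real Superposed Solutions}

We now include the hyperbolic solutions and both signs of $d$.

\begin{theorem}\label{real}
Up to translation, the nonconstant solutions of Eq.~(\ref{phi4}) which are real
superpositions are exactly the following.
\begin{enumerate}
\item For $d>0$: the kink, the kink-antikink pair
${\rm const}\pm\sqrt{2/d}\,\beta\,[\tanh(\beta x+\gamma)-\tanh(\beta x-\gamma)]$,
and Solution I.
\item For $d<0$ and $Y=0$: the constant $b/(3d)$ plus a single $\cn$, $\dn$ or
$\sech$ pulse.
\end{enumerate}
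For $d<0$ and $Y\ne0$ there are none.
\end{theorem}

\begin{proof}
A real superposition is bounded on the real axis. For $d>0$ a nonconstant
bounded solution is heteroclinic, homoclinic or periodic. The first two are the
kink and the pair of \cite{tan,ks}. The periodic case was settled above.

Let $d<0$. By Lemma \ref{liou}, $\phi$ has a pole $z=x_0+iy_0$, and $y_0\ne0$.
All residues of $\phi$ equal $\pm\sqrt{2/d}$ and are purely imaginary. Real
$\sn$ terms have real residues, so they do not contribute to
${\rm Im}\,R_\phi$. Define $\psi_4(t)=\sin(\pi t/2)$ for $t\in\Z$, and
$\psi_4(t)=0$ otherwise. The $\cn$ and $\dn$ terms with poles on the vertical
line through $z$ give
\be
{\rm Im}\,R_\phi(x_0+iy)=\sum_jc_j\,\psi_4(y/y_j)\,,\qquad
y_j=K'(m_j)/|\beta_j|\,.
\ee
Let $q\equiv1\pmod4$ be an integer coprime to the denominators of those
$y_0/y_j$ which are rational. Then $\psi_4(qy_0/y_j)=\psi_4(y_0/y_j)$ for every
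$j$. So $x_0+iqy_0$ is a pole with the same residue as $z$, and by (\ref{per})
the number $i(q-1)y_0$ is a period.

By the Chinese remainder theorem we can take $q\equiv5\pmod 8$, and we can take
$q\equiv2\pmod p$ for any given odd prime $p$. The integers $q-1$ thus have
greatest common divisor $4$. It follows that $4iy_0$ is a period.

Since $\phi$ is real, $\bar z=z-2iy_0$ is a pole with the opposite residue. By
(\ref{per}), every pole is congruent to $z$ or $\bar z$ modulo the periods.
Hence $U(x)+U(x+2iy_0)$ has no poles. By Lemma \ref{liou} it is constant, and the
constant is zero because the Laurent series of $U$ at a pole has no constant
term. Thus both $U$ and $-U$ solve (\ref{U}), which forces $Y=0$. The
nonconstant real solutions with $d<0$ and $Y=0$ are the three standard pulses.
\end{proof}

We can now explain why the combinations sought in \cite{ks} do not occur for
Eq.~(\ref{phi4}).

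\medskip
{\bf Case I: $\sech\pm\sech$ and $\tanh+\tanh$}

The functions $1$, $\tanh\beta(x-x_0)$ and $\sech\beta(x-x_0)$, with $\beta>0$
and $x_0$ real, are linearly independent. Indeed, among finitely many of them
with a given centre, only those with the largest $\beta$ are singular at
$x_0\pm i\pi/(2\beta)$. Their residue vectors at these two points,
$(1,1)/\beta$ and $(-i,i)/\beta$, are independent.

A nonconstant sum of such functions is not periodic. So Theorem \ref{real} shows
that the kink-antikink pair is the only solution made of two or more
non-proportional real hyperbolic terms, whatever their widths and amplitudes.

\medskip
{\bf Case II: $\cn\pm\cn$}

Consider two non-proportional real $\cn$ terms with the same $\beta$ and the
same $m<1$. On the line ${\rm Im}\,x=K'/\beta$ their poles interlace, and the
residues of each term alternate. The imaginary parts of the residues of the sum
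therefore follow the sign pattern $+,+,-,-$. If the sum plus a constant solved
(\ref{phi4}), two neighbouring poles would have equal residues. By (\ref{per})
their distance would be a period, and all residues on the line would be equal.
This is a contradiction.

\section{Superposed Solutions of the MKdV, Mixed KdV-MKdV and Quadratic-Cubic
NLS Equations}

The travelling waves $u=\phi(x-vt)$ of
\be\label{gard}
u_t+u_{xxx}+2buu_x+6gu^2u_x=0\,,\qquad g=\pm1\,,
\ee
obey Eq.~(\ref{phi4}) with $a=v$, $d=-2g$ and an arbitrary constant $C$. The
MKdV equation is the case $b=0$. Theorems \ref{len}, \ref{count} and \ref{real}
thus apply to all of these waves.

In the attractive case $g=1$, every nonconstant real superposed wave is a
constant plus one pulse. In the repulsive case $g=-1$, every odd length occurs.
With $U$ given by (\ref{sol1}), a solution is
\be
u(x,t)=\frac b6+U(x-vt)\,,\qquad v=\frac{b^2}6-6X\,.
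\ee
For instance, the three-kink profile (\ref{sol2}) solves the repulsive MKdV
equation with $v=-(5-m)\beta^2/2$.

Similarly, consider the quadratic-cubic NLS equation
$iu_t+u_{xx}+b|u|u+g|u|^2u=0$. For $u=e^{i\omega t}\phi(x)$ with $\phi\ge0$ it
reduces to (\ref{phi4}) with $a=\omega$, $d=-g$ and $C=0$. Let $U$ be Solution I
and let $U_-$ be the smallest root of $t^3-3Xt+Y$, so that $U>U_-$ everywhere.
Then
\be
u(x,t)=\sqrt2\,e^{i\omega t}\,[U(x)-U_-]
\ee
is a solution whose profile has length $2k-1$, provided $g=-1$,
$b=-3\sqrt2\,U_-$ and $\omega=6(U_-^2-X)$.

\section{Superposed Solutions of the NLS Equation}

We next consider
\be\label{nls}
iu_t+u_{xx}+g|u|^2u=0\,,\qquad g=\pm1\,.
\ee
Only real profiles were treated in \cite{ks}. We allow the general travelling
wave $u=e^{i(\kappa x+\omega t)}\psi(\xi)$, where $\xi=x-vt$, the numbers
$\kappa,\omega,v$ are real and $\psi$ is complex. It satisfies
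\be\label{psi}
\psi''+ic\psi'+\lambda\psi+g|\psi|^2\psi=0\,,\qquad c=2\kappa-v\,,\quad
\lambda=-\omega-\kappa^2\,.
\ee
Apart from the plane waves and the bright and dark solitons, which need at most
one term, the bounded solutions have a nonconstant periodic density
$\rho=|\psi|^2$. Let us recall their structure (cf.\ \cite{ccr}).

Put $f=e^{ic\xi/2}\psi$. The conservation of energy and of the current
$J={\rm Im}\,(\bar ff')$ gives $g\rho={\rm const}-2\wp(\xi-iT/2)$, after a real
translation, for a rectangular lattice $\Lambda=L\Z+iT\Z$. Thus $f$ solves a
Lam\'e equation $f''=(2\wp+{\rm const})f$. So $\psi$ is meromorphic, with at most
simple poles, all lying in $iT/2+\Lambda$ \cite{ww}. Write
$\psi^*(z)=\overline{\psi(\bar z)}$. Since $\psi\psi^*=\rho$ has double poles,
each point of $iT/2+\Lambda$ is indeed a pole of $\psi$.

The function $f'/f=(\rho'/2+iJ)/\rho$ is elliptic. Hence
\be\label{chi}
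\psi(\xi+\mu)=\chi(\mu)\,\psi(\xi)\,,\qquad\mu\in\Lambda\,,
\ee
with a multiplicative $\chi$, and $|\chi(L)|=1$ because $\rho$ is periodic. If
$r$ is the residue of $\psi$ at $iT/2$, the double pole of $\psi\psi^*$ gives
$\chi(iT)=-g|r|^2/2$.

The splitting of $u$ into a plane wave and a profile is not unique. Changing
$\kappa$ to $\kappa+h$ multiplies $\psi$ by $e^{-ih\xi}$ and $\chi(iT)$ by
$e^{hT}$. Exactly one choice of $\kappa$ gives $|\chi(iT)|=1$. For any other
choice the residues of $\psi$ are unbounded, and $\psi$ is not a superposition.
We therefore fix $\kappa$ so that
\be
\chi(L)=e^{i\theta}\,,\qquad\chi(iT)=-g\,,\qquad|r|^2=2\,.
\ee
Let $P$ be the least positive integer with $e^{iP\theta}=\pm1$, and let
$P=\infty$ if there is none.

\begin{theorem}\label{tnls}
{\rm(a)} The profile $\psi$ is a superposition if and only if $P<\infty$ and
$(g,e^{iP\theta})\ne(-1,1)$. In that case, up to a constant phase,
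\be\label{sum}
\psi=\sqrt2\,\beta\sum_{j=0}^{P-1}e^{ij\theta}\,
F\Big(\beta\xi-\frac{2jK}P,\,m\Big)\,,\qquad
\frac{2K}\beta=PL\,,\quad\frac{2K'}\beta=T\,.
\ee
Here $F=\dn$, $\sqrt m\cn$ or $\sqrt m\sn$ according as
$(g,e^{iP\theta})=(1,1)$, $(1,-1)$ or $(-1,-1)$.

{\rm(b)} Conversely, for all such $g$ and $\theta$, all $\beta>0$ and all
$0<m<1$, the sum (\ref{sum}) solves (\ref{psi}) for suitable real $c$ and
$\lambda$.

{\rm(c)} The sum satisfies $\varphi(2P)\le\ell(\psi)\le P$, where $\varphi$ is
Euler's totient function. If $P$ is a prime or a power of two, then
$\ell(\psi)=P$. For every $P$, a representation whose terms have a common
$\beta$ and a common $m$ has at least $P$ terms.
\end{theorem}

\begin{proof}
(a) The residues of a superposition take finitely many values, so $P$ must be
finite. Suppose that $(g,e^{iP\theta})=(-1,1)$. Then $P$ is odd by minimality,
and $\psi$ is elliptic with periods $PL$ and $iT$. Its poles differ by points of
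odd order, so each class in Theorem \ref{main}(b) consists of one pole. Hence
$\ell(\psi)=\infty$.

In the other three cases, the sum (\ref{sum}) satisfies (\ref{chi}). It has
simple poles exactly on $iT/2+\Lambda$, with residues of modulus $\sqrt2$. An
entire function satisfying (\ref{chi}) is bounded, and it vanishes because
$\chi\ne1$. Matching one residue therefore identifies $\psi$ with the sum.

(b) Expand the sum as $\psi=r(y^{-1}+c_0+c_1y+\cdots)$, where $y=\xi-iT/2$. By
(\ref{chi}), $\psi^*$ is proportional to $y^{-1}+\bar c_0+\bar c_1y+\cdots$.
The function $\psi^*(-\xi)$ has the same poles and multipliers as $\psi(\xi)$,
so it is a multiple of $\psi(\xi)$. Thus $\psi^*$ is also proportional to
$y^{-1}-c_0+c_1y+\cdots$. It follows that $c_0$ is imaginary, $c_1$ is real and
\[
g\psi\psi^*=-2\,(y^{-2}+2c_1-c_0^2)+O(y)\,.
\]
The left side of (\ref{psi}), with $|\psi|^2=\psi\psi^*$, is therefore regular
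at $y=0$ for the real values
\be
c=2ic_0\,,\qquad\lambda=6c_1-2c_0^2\,.
\ee
It is then entire and satisfies (\ref{chi}), so it vanishes.

(c) The values of $\chi$ are all the $2P$-th roots of unity. The residues of
$\psi$ thus span a vector space of dimension $\varphi(2P)$ over $\Q$. In a
representation with $N$ terms, the $j$-th term has residues $\pm r_j$ only.
Hence $N\ge\varphi(2P)$, and this equals $P$ if $P$ is a power of two.

Let $P$ be an odd prime, and suppose that $N=\varphi(2P)=P-1$. Then the $r_j$
are linearly independent over $\Q$. Choose $\mu\in\Lambda$ with $\chi(\mu)$ of
order $P$. The relation $\sum_{n=0}^{P-1}R(z+n\mu)=0$ holds for $\psi$ at every
$z$. By independence it holds for each term separately, and it makes the
residues of that term periodic under $P\mu$. Now let $z$ be a pole of the term.
Its poles form a coset of a group, so either one or all $P$ of the points
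$z+n\mu$ are poles. An odd number of residues $\pm r_j$ cannot add up to zero.
Hence $N\ge P$.

Finally, suppose that all terms have the same $\beta$ and $m$. Then $m\ne1$,
since the poles of $\psi$ do not lie on finitely many lines, and the terms share
one lattice $M$. Let $\eta$ be a character extending $\chi^{-1}$. Then
$\hat\psi(\eta)\ne0$, while $\hat\psi(\eta^q)=0$ for $q=3,5,\dots,2P-1$. By
(\ref{hat}), the first fact shows that $\eta$ takes only the values $\pm1$ on
$M$. So $\hat\psi(\eta^q)=\sum_{j=1}^NA_jw_j^q$ for all odd $q$, with constants
$A_j$ and $w_j\ne0$. If $N\le P-1$, the Vandermonde determinant shows that a
sequence of this form with $P-1$ consecutive zeros vanishes identically. This
contradicts $\hat\psi(\eta)\ne0$.
\end{proof}

Sums of Jacobi functions weighted by roots of unity also appear in the cyclic
identities of \cite{kls}. The case $P=2$ of (\ref{sum}) gives a superposed $\cn$
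solution, as asked for in \cite{ks}, for one of the equations studied there.

\medskip
{\bf Solution III}

The attractive NLS equation has the solution
\be\label{cncn}
u(x,t)=\sqrt{2m}\,\beta\,e^{i(\kappa x+\omega t)}
\big[\cn(\beta\xi,m)+i\cn(\beta\xi+K,m)\big]\,,
\ee
provided
\be
0<m<1\,,\qquad\kappa=\frac v2-\beta\sqrt{1-m}\,,\qquad
\omega=(4m-3)\beta^2-\kappa^2\,.
\ee
This can be checked directly. The functions $p=\cn(y,m)$ and
$q=\cn(y+K,m)=-\sqrt{1-m}\,\sn(y,m)/\dn(y,m)$ both solve
$F''=(2m-1)F-2mF^3$. Moreover
\[
mpq^2=-\sqrt{1-m}\;q'-(1-m)p\,,\qquad mp^2q=\sqrt{1-m}\;p'-(1-m)q\,.
\]
Hence $\Phi=p+iq$ obeys
\[
\Phi''-2i\sqrt{1-m}\,\Phi'+(3-4m)\Phi+2m|\Phi|^2\Phi=0\,,
\]
which is (\ref{psi}) after rescaling.

By Theorem \ref{tnls}(c), the profile in (\ref{cncn}) is not a single Jacobi
function. The obstruction found in Case II of Sec.~3.2 is absent here, because
the NLS equation allows successive residues to differ by a factor $\pm i$.

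\section{Superposed Solutions of the Higher Order Models}

The higher order field theories, KdV-MKdV equations and NLS equations of
\cite{ks} all reduce to
\be\label{high}
\phi_{xx}=a\phi-b\phi^{n+1}+d\phi^{2n+1}+C\,,\qquad n=2,3,\dots\,,\quad d\ne0\,.
\ee
It was shown there that $\phi^n$ can be a kink-antikink pair. We now determine
what else is possible.

\begin{theorem}\label{thigh}
Let $\phi>0$ be a nonconstant solution of (\ref{high}), and suppose that
$w=\phi^\sigma$ is a superposition for some $\sigma>0$. Then $\sigma=n$, $C=0$
and
\be\label{w}
w'^2=n^2\Big[Ew+aw^2-\frac{2b}{n+2}\,w^3+\frac d{n+1}\,w^4\Big]\,,
\ee
where the constant $E$ vanishes unless $n=2$.
\end{theorem}

\begin{proof}
By Lemma \ref{liou}, $w$ has a simple pole $z$. Continue $\phi=w^{1/\sigma}$ to
a neighbourhood of $z$ along a path which avoids the zeros and poles of $w$. The
two sides of (\ref{high}) blow up with exponents $2+1/\sigma$ and
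$(2n+1)/\sigma$. Hence $\sigma=n$. The first integral of (\ref{high}) can now be
written as
\[
\Big(\frac{w'}{nw}\Big)^2-a+\frac{2b}{n+2}\,w-\frac d{n+1}\,w^2
=\frac{2C}\phi+\frac E{\phi^2}\,.
\]
The left side is meromorphic at $z$. The right side vanishes there to order
$1/n$ if $C\ne0$, and to order $2/n$ if $C=0$ and $E\ne0$. The order must be an
integer. So $C=0$, and $E=0$ unless $n=2$.
\end{proof}

Differentiating (\ref{w}) gives an equation of the form (\ref{phi4}), so the
results of Sec.~3 apply to $w$. For $n\ge3$ the quartic in (\ref{w}) has a
multiple root. By Theorem \ref{real}, a real superposition $w$ is then a kink, a
kink-antikink pair or a single $\sech$ pulse. In particular it is never periodic.

For $n=2$, i.e.\ for the $\phi^2$-$\phi^4$-$\phi^6$ model and the cubic-quintic
NLS equation, every odd length occurs. Let $U$ be Solution I and let $U_1$ be
the smallest root of $Q$. Expanding $Q$ about $U_1$ and comparing with (\ref{w}),
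we obtain the positive periodic solution
\be
\phi^2=\sqrt{\frac3{4d}}\;\big[U(x)-U_1\big]\,,
\ee
provided $d>0$, $C=0$, $a=\frac32(U_1^2-X)$ and $b=-4U_1\sqrt{d/3}$.

\section{Conclusion and Open Problems}

We have replaced the search for individual superposed solutions by a
classification. For the $\phi^4$, MKdV and mixed KdV-MKdV equations, the length
of an elliptic wave is $2k-1$ when its pole separation has order $2^k$, and is
infinite otherwise. We have listed all real superposed waves of these equations,
and counted the periodic ones in every double well with unequal minima. We have
also found all superposed waves with periodic density for the NLS equation.
Among the higher order models, only $\phi^6$ has periodic real superpositions.
Some questions remain.

\begin{enumerate}
\item For the NLS waves (\ref{sum}) we have proved $\ell(\psi)=P$ only when $P$
is a prime or a power of two. For other $P$, can terms of different widths and
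moduli give a shorter sum?

\item Theorem \ref{main}(b) decides whether any elliptic solution with simple
poles is a superposition, for any equation or system. It would be useful to have
a formula for the length when there are more than two poles per cell, as happens
in coupled models \cite{kbs}.

\item We have considered only static and travelling waves. Can a real
superposition solve one of these equations while its terms move relative to one
another?
\end{enumerate}

\end{document}
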